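\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cmll,mathpartir}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand\Nguyen{Nguy\~{\^e}n}
\newcommand\laml{\lambda\ell^{\oplus\with}}
\newcommand\lin{\multimap}
\newcommand\unit{\mathbf{I}}
\newcommand\Tree{\mathbf{Tree}}
\newcommand\Treety{\mathrm{Tree}}
\newcommand\ar{\mathrm{ar}}
\newcommand\tuple[1]{\langle #1\rangle}
\newcommand\tlet[3]{\mathsf{let}\ #1=#2\ \mathsf{in}\ #3}
\newcommand\inj{\mathsf{in}}
\newcommand\tcase{\mathsf{case}}
\newcommand\abort{\mathsf{abort}}
\newcommand\reds{\to_\beta^*}
\newcommand\tG{\widetilde\Gamma}

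\begin{document}

\title[Implicit automata: a short proof]{Implicit automata in typed $\lambda$-calculi:\\ a short proof via relational semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\Nguyen, No\^us and Pradic showed that a linear $\lambda$-calculus with additives, computing on Church encodings, defines exactly the regular functions on strings and on ranked trees. We give a short proof of both results, working directly with monadic second-order logic (MSO).

The relational semantics turns a program into a nondeterministic tree automaton whose transitions carry small systems of equations. Every accepting run describes the correct output, so an MSO transduction may use any of them. For the converse, we cut the output into boundedly many pieces and store them in a sum of products. The proof uses no commuting conversions, no categorical constructions and no equivalences between transducer models.
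\end{abstract}

\maketitle

\section{Introduction}

The ``implicit automata'' programme describes classes of languages and functions from automata theory by means of typed $\lambda$-calculi. This paper gives a new proof of one of its central results, due to \Nguyen, No\^us and Pradic~\cite{NNP}. We recall that result in Section~\ref{sec:statement}, review the existing proof and its relatives in Section~\ref{sec:earlier}, and explain our argument in Section~\ref{sec:ideas}.

\subsection{What is being proved?}\label{sec:statement}

The $\laml$-calculus is a term language for intuitionistic linear logic. It has the multiplicative and additive connectives, together with a non-linear function arrow. A function is \emph{$\laml$-definable} when a term computes it on Church encodings, using its input once and iterating over it at a type without non-linear arrows (Definition~\ref{def:definable}). A function is \emph{regular} when it is an MSO transduction (Definition~\ref{def:regular}).

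\begin{thm}[{\cite[Theorem 1.1]{NNP}}]\label{thm:string}
For finite alphabets $\Sigma$ and $\Gamma$, the $\laml$-definable functions $\Sigma^*\to\Gamma^*$ are exactly the regular ones.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{NNP}}]\label{thm:tree}
For ranked alphabets $\Sigma$ and $\Gamma$, the $\laml$-definable functions $\Tree(\Sigma)\to\Tree(\Gamma)$ are exactly the regular ones.
\end{thm}

We prove Theorem~\ref{thm:tree} for the full calculus and all arities, and obtain Theorem~\ref{thm:string} as its unary case. Two textbook results are used without proof: MSO-definable tree languages are recognized by automata, and $\beta$-reduction terminates in the simply typed $\lambda$-calculus.

\subsection{Earlier work}\label{sec:earlier}

The only proof of the full statement that we know is that of~\cite{NNP}, also presented in \Nguyen's thesis~\cite{Ngu}. It first normalizes the program, with commuting conversions, to extract purely linear transition terms. It interprets these in a category of register updates, freely completed with products and coproducts, which has to be proved monoidal closed. It then returns to a standard machine model. For strings this takes a determinization theorem. For trees it takes a decomposition of trees with several holes, a comparison with coherence spaces, and the theorem of Alur and D'Antoni~\cite{AD} relating their transducers to MSO. That route also yields general results on categorical transducers, which we do not recover.

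Related theorems are known without additives. Gallot, Lemay and Salvati~\cite{GLS} characterize MSO transductions by linear higher-order transducers with regular look-ahead. \Nguyen{} and Vanoni~\cite{NV} use the geometry of interaction to compile affine $\lambda$-transducers into tree-walking transducers, and obtain the MSO transductions after adding an MSO relabeling. Dartois, \Nguyen{} and Peyrat~\cite{DNP} handle the connective $\with$ by a game semantics taken from Clairambault and Murawski~\cite{CM}. They use $\with$ in the encoding of outputs, and characterize a larger class of functions.

\subsection{Every run is correct}\label{sec:ideas}

After $\beta$-reduction, a program is a bottom-up evaluation of its input at some type $\kappa$ (Proposition~\ref{prop:fold}). We study this evaluation in the relational semantics of linear logic.
\begin{itemize}
\item A point of $\kappa$ has a \emph{shape}, which records the additive choices. There are finitely many shapes, and they are the states of a nondeterministic tree automaton.
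\item A derivation in the semantics yields a \emph{net}: a system of equations between trees in which each unknown is defined once and used once.
\item Along an accepting run, the nets of the transitions combine into one net. It must describe the output, because the semantics of a closed term of base type is a singleton.
\end{itemize}
The last item holds for all accepting runs and for all choices of nets. We may therefore keep \emph{one} arbitrary net per transition, without knowing how many there are. This is why the transition terms need not be purely linear, and why commuting conversions are unnecessary. We may also use an arbitrary run, so no transducer has to be determinized.

The ingredients have a long history. Reading an automaton off a finite semantics is the method of Hillebrand and Kanellakis~\cite{HK}, and Grellois and Melli\`es~\cite{GM} relate the relational semantics to tree automata. We present that semantics as a non-idempotent intersection type system, as in~\cite{dC}. Our nets are essentially Girard's slices of proof nets, and their solutions are his experiments~\cite{Gir}. They are also close to Kanazawa's use of principal typings~\cite{Kan}. Along a run they form a single-use attribute grammar, as studied by Bloem and Engelfriet~\cite{BE}, and following their wires is the geometry of interaction used in~\cite{NV}.

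In the converse direction, storing pieces of the output in registers is a standard idea~\cite{EM,AD}, and the use of $\with$ in a subset construction comes from~\cite{NNP}. Our contribution is the way these ideas are combined, and in particular the selection of one net per transition.

\section{Preliminaries}

\subsection{Trees \& automata}

A ranked alphabet $\Sigma$ is a finite set whose letters $a$ have an arity $\ar(a)\in\mathbb N$. We write $\Tree(\Sigma)$ for the set of finite trees over $\Sigma$. A string is a tree with unary letters and a nullary end marker.

A \emph{tree automaton} has finitely many states, some of them final, and a set of transitions $a(q_1,\dots,q_k)\to q$ with $k=\ar(a)$. A \emph{run} on $t$ assigns to each node a transition for its letter, such that $q_i$ is the target of the transition at the $i$-th child. The run \emph{ends} in the target of the transition at the root, and is \emph{accepting} if that state is final. The automaton is \emph{deterministic} if each $a(q_1,\dots,q_k)$ has exactly one target.

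MSO formulas on trees may test labels and the $i$-th child relations, and may quantify over nodes and sets of nodes.

\begin{fact}[\cite{TW,Don}]\label{fact:mso}
Every MSO-definable set of trees is recognized by a deterministic tree automaton. This also applies to formulas with free node variables, whose values are marked in the tree.
\end{fact}

\subsection{Regular functions over strings and trees}

\begin{defi}\label{def:regular}
A function $f:\Tree(\Sigma)\to\Tree(\Gamma)$ is \emph{regular} if there are a finite set $C$ and MSO formulas $\mathrm{lab}_{c,b}(x)$ and $\mathrm{child}_{c,c',i}(x,y)$ with the following property. For every $t$, the nodes of $f(t)$ can be identified with distinct pairs $(c,v)$, where $c\in C$ and $v$ is a node of $t$, so that
\begin{itemize}
\item $t\models\mathrm{lab}_{c,b}(v)$ if and only if $(c,v)$ is a node of $f(t)$ with label $b$;
\item $t\models\mathrm{child}_{c,c',i}(v,w)$ if and only if $(c',w)$ is the $i$-th child of $(c,v)$ in $f(t)$.
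\end{itemize}
We call $v$ the \emph{origin} of $(c,v)$.
\end{defi}

On strings this is the usual MSO definition of regular functions. It is equivalent to computability by a deterministic two-way transducer~\cite{EH}, and by a copyless streaming string transducer~\cite{AC}. The latter is the reference definition for strings in~\cite{NNP}.

If the edges of a graph on the pairs $(c,v)$ are MSO-definable in $t$, then so is reachability in that graph, since a set of pairs is coded by $|C|$ sets of nodes. In particular, the ancestor order and the preorder of $f(t)$ are MSO-definable in $t$ when $f$ is regular.

\subsection{The $\laml$-calculus and definable functions}

\subsubsection{Types \& terms}

The types are
\[A,B::= o\mid A\lin B\mid A\to B\mid A\otimes B\mid\unit\mid A\with B\mid\top\mid A\oplus B\mid 0 .\]
A type is \emph{purely linear} if it does not contain $\to$. We write $A^k\lin B$ for $A\lin\dots\lin A\lin B$ with $k$ arguments. Figure~\ref{fig:typing} gives the rules for $\Psi;\Delta\vdash M:A$, where $\Psi$ is the non-linear context and $\Delta$ the linear one. Terms always come with a typing derivation.

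\begin{figure}[ht]
\small
\begin{mathpar}
\inferrule{ }{\Psi;x:A\vdash x:A}\and
\inferrule{ }{\Psi,x:A;\cdot\vdash x:A}\and
\inferrule{ }{\Psi;\cdot\vdash():\unit}\and
\inferrule{ }{\Psi;\Delta\vdash\tuple{}:\top}\\
\inferrule{\Psi;\Delta,x:A\vdash M:B}{\Psi;\Delta\vdash\lambda x.M:A\lin B}\and
\inferrule{\Psi;\Delta\vdash M:A\lin B\\ \Psi;\Delta'\vdash N:A}{\Psi;\Delta,\Delta'\vdash M\,N:B}\\
\inferrule{\Psi,x:A;\Delta\vdash M:B}{\Psi;\Delta\vdash\lambda^!x.M:A\to B}\and
\inferrule{\Psi;\Delta\vdash M:A\to B\\ \Psi;\cdot\vdash N:A}{\Psi;\Delta\vdash M\,N:B}\\
\inferrule{\Psi;\Delta\vdash M:A\\ \Psi;\Delta'\vdash N:B}{\Psi;\Delta,\Delta'\vdash M\otimes N:A\otimes B}\and
\inferrule{\Psi;\Delta\vdash M:A\otimes B\\ \Psi;\Delta',x:A,y:B\vdash N:D}{\Psi;\Delta,\Delta'\vdash\tlet{x\otimes y}MN:D}\\
\inferrule{\Psi;\Delta\vdash M:\unit\\ \Psi;\Delta'\vdash N:D}{\Psi;\Delta,\Delta'\vdash\tlet{()}MN:D}\and
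\inferrule{\Psi;\Delta\vdash M:0}{\Psi;\Delta,\Delta'\vdash\abort(M):D}\\
\inferrule{\Psi;\Delta\vdash M_i:A_i\quad(i=1,2)}{\Psi;\Delta\vdash\tuple{M_1,M_2}:A_1\with A_2}\and
\inferrule{\Psi;\Delta\vdash M:A_1\with A_2}{\Psi;\Delta\vdash\pi_iM:A_i}\\
\inferrule{\Psi;\Delta\vdash M:A_i}{\Psi;\Delta\vdash\inj_iM:A_1\oplus A_2}\and
\inferrule{\Psi;\Delta\vdash M:A_1\oplus A_2\\ \Psi;\Delta',x:A_i\vdash N_i:D\quad(i=1,2)}{\Psi;\Delta,\Delta'\vdash\tcase(M,x.N_1,x.N_2):D}
\end{mathpar}
\caption{The $\laml$-calculus of~\cite{NNP}.}\label{fig:typing}
\end{figure}

The relation $\to_\beta$ applies the following rules anywhere in a term. It preserves typing, by the usual substitution argument.
\begin{gather*}
(\lambda x.M)\,N\to_\beta M[N/x]\qquad(\lambda^!x.M)\,N\to_\beta M[N/x]\qquad\pi_i\tuple{M_1,M_2}\to_\beta M_i\\
\tcase(\inj_iN,x.M_1,x.M_2)\to_\beta M_i[N/x]\qquad\tlet{()}{()}M\to_\beta M\\
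\tlet{x\otimes y}{N\otimes N'}M\to_\beta M[N/x][N'/y]
\end{gather*}
The congruence $=_{\beta\eta}$ is generated by these rules and by the well-typed instances of the equations below, where $p$ is $()$ or $x\otimes y$.
\begin{gather*}
\lambda x.M\,x=M\qquad\lambda^!x.M\,x=M\qquad\tuple{\pi_1M,\pi_2M}=M\qquad M=\tuple{}\qquad\abort(M)=N\\
\tlet pM{N[p/y']}=N[M/y']\qquad\tlet pM{N[N'/y']}=N[(\tlet pM{N'})/y']\\
\tcase(M,\,x.N[\inj_1x/y],\,x.N[\inj_2x/y])=N[M/y]
\end{gather*}

Fix the output alphabet $\Gamma=\{b_1,\dots,b_m\}$, and let $\tG$ be the non-linear context that declares $b:o^{\ar(b)}\lin o$ for each $b\in\Gamma$. We think of these variables as constants, and call a term \emph{closed} if it is typed in $\tG;\cdot$. A tree over $\Gamma$ is then a closed term of type $o$.

\begin{lem}\label{lem:basic}
The reduction $\to_\beta$ terminates, and distinct trees are never $\beta\eta$-equal.
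\end{lem}
\begin{proof}
Translate into the simply typed $\lambda$-calculus with products and sums, where $\beta$-reduction is strongly normalizing~\cite{Pra,GLT}. Read both arrows as $\to$ and both conjunctions as $\times$. Read $\unit,\top,0$ as base types, and $()$, $\tuple{}$, $\abort$ as free variables of suitable types. Translate $\tlet{x\otimes y}MN$ by $(\lambda x.\lambda y.N)(\pi_1M)(\pi_2M)$, and $\tlet{()}MN$ by $(\lambda y.N)\,M$ with $y$ fresh. Each step becomes at least one step, which proves termination.

For the second claim, interpret types by sets: $o$ by $\Tree(\Gamma)$, arrows by function spaces, conjunctions by products, $\oplus$ by disjoint union, $\unit$ and $\top$ by a singleton, and $0$ by $\varnothing$. All the equations hold in this model. (For $\abort(M)=N$, the context has no valuation.) When each $b$ denotes its tree constructor, each tree denotes itself.
\end{proof}

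\subsubsection{Church encodings}

For $\Sigma=\{a_1,\dots,a_n\}$ and a type $\kappa$, let
\[\Treety_\Sigma[\kappa]=(\kappa^{\ar(a_1)}\lin\kappa)\to\dots\to(\kappa^{\ar(a_n)}\lin\kappa)\to\kappa .\]
The Church encoding $\underline t=\lambda^!a_1.\dots\lambda^!a_n.\,t$ of a tree $t$ has this type for every $\kappa$.

\begin{defi}[\cite{NNP}]\label{def:definable}
A function $f:\Tree(\Sigma)\to\Tree(\Gamma)$ is \emph{$\laml$-definable} if, for some purely linear $\kappa$, there is a term $\cdot\,;\cdot\vdash\mathtt f:\Treety_\Sigma[\kappa]\lin\Treety_\Gamma[o]$ such that $\mathtt f\,\underline t=_{\beta\eta}\underline{f(t)}$ for all $t$. A string function is $\laml$-definable if it is so as a function on unary trees.
\end{defi}

\subsubsection{Folds}

A \emph{fold} consists of a purely linear type $\kappa$ and closed terms
\[d_a:\kappa^{\ar(a)}\lin\kappa\quad(a\in\Sigma),\qquad e:\kappa\lin o .\]
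The subterms of $d_a$ and $e$ may have arbitrary types. Write $t[d]:\kappa$ for the term obtained from the tree $t$ by replacing each letter $a$ with $d_a$. The fold \emph{computes} $f$ if $e\,t[d]\reds f(t)$ for all $t$.

The next lemma is a weak form of the main syntactic lemma of~\cite{NNP}. It does not claim that any term is purely linear, which is why $\beta$-reduction suffices.

\begin{lem}\label{lem:head}
Let $\tG;\Delta\vdash M:o$ be $\beta$-normal.
\begin{enumerate}
\item If $\Delta$ is empty, then $M$ is a tree.
\item If $\Delta=(s:\Treety_\Sigma[\kappa])$, then $M=N[s\,d_{a_1}\cdots d_{a_n}/y]$ for some closed terms $d_a:\kappa^{\ar(a)}\lin\kappa$ and some $\tG;y:\kappa\vdash N:o$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $M$. The eliminations are the applications, $\mathsf{let}$, $\pi_i$, $\tcase$ and $\abort$. Each has a principal subterm, called $M$ in Figure~\ref{fig:typing}. In a normal term, a principal subterm is never an introduction. No introduction has type $o$ either. Our term therefore arises from a free variable by successive eliminations, each taking the previous result as its principal subterm.

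Suppose this variable is a letter $b$. The type $o$ has no elimination, so $M=b\,M_1\cdots M_k$ with each $M_i$ of type $o$, and $\Delta$ is split among the $M_i$. For (1), apply the induction hypothesis to every $M_i$. For (2), apply it to the one $M_i$ that receives $s$.

Suppose the variable is $s$. By its type, the first $n$ eliminations are non-linear applications, so their arguments $d_{a_1},\dots,d_{a_n}$ are closed. Every later elimination passes $s$ to its principal subterm only. Replacing $s\,d_{a_1}\cdots d_{a_n}$ by a fresh $y:\kappa$ thus gives the required $N$.
\end{proof}

\begin{prop}\label{prop:fold}
A function is $\laml$-definable if and only if a fold computes it.
\end{prop}
\begin{proof}
Given a fold, take $\mathtt f=\lambda s.\lambda^!b_1.\dots\lambda^!b_m.\,e\,(s\,d_{a_1}\cdots d_{a_n})$.

Given $\mathtt f$, apply Lemma~\ref{lem:head}(2) to a normal form of $\mathtt f\,s\,b_1\cdots b_m$, and put $e=\lambda y.N$. For every $t$, both $\mathtt f\,\underline t\,b_1\cdots b_m$ and $e\,t[d]$ reduce to $N[t[d]/y]$. By Lemmas~\ref{lem:basic} and~\ref{lem:head}(1), this term reduces to a tree. That tree is $\beta\eta$-equal to $f(t)$, so it is $f(t)$.
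\end{proof}

\section{From $\laml$-terms to regular functions}\label{sec:sound}

This section proves the left-to-right inclusion of Theorem~\ref{thm:tree}, in the following form.

\begin{prop}\label{prop:sound}
Every function computed by a fold is regular.
\end{prop}

Section~\ref{sec:rel} recalls the relational semantics, and Section~\ref{sec:nets} extracts nets from it. Section~\ref{sec:shapes} builds the automaton and the MSO formulas.

\subsection{The relational semantics}\label{sec:rel}

The set of \emph{atoms} is $X=\Tree(\Gamma)\cup\{\infty\}$. A letter $b$ acts on trees as usual, and returns $\infty$ if one of its arguments is $\infty$. The extra atom will allow us to solve circular equations. Each type $A$ has a set $|A|$ of \emph{points}:
\begin{align*}
|o|&=X,\qquad|\unit|=\{*\},\qquad|\top|=|0|=\varnothing,\\
|A\otimes B|&=\{\alpha\otimes\gamma\mid\alpha\in|A|,\ \gamma\in|B|\},\\
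|A_1\with A_2|=|A_1\oplus A_2|&=\{i\cdot\alpha\mid i\in\{1,2\},\ \alpha\in|A_i|\},\\
|A\to B|&=\{(\alpha_1,\dots,\alpha_r)\rhd\gamma\mid r\ge0,\ \alpha_j\in|A|,\ \gamma\in|B|\}.
\end{align*}
The points of $A\lin B$ are those of $A\to B$ with $r=1$, written $\alpha\rhd\gamma$. The symbol $\rhd$ associates to the right.

Figure~\ref{fig:rel} defines judgments $\Phi\Vdash M:\alpha$. Here $\alpha$ is a point of the type of $M$, and $\Phi$ is a finite multiset of \emph{assumptions} $x:\gamma$, where $x$ is a free variable of $M$ and $\gamma$ is a point of its type. The letters of $\Gamma$ have their own axiom and never occur in $\Phi$. A rule that binds a variable displays all the assumptions on it. The rules for abstraction and application serve both arrows, with $r=1$ in the linear case. There is no rule for $\tuple{}$ or $\abort$.

\begin{figure}[ht]
\small
\begin{mathpar}
\inferrule{ }{x:\alpha\Vdash x:\alpha}\and
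\inferrule{ }{\Vdash():*}\and
\inferrule{ }{\Vdash b:u_1\rhd\dots\rhd u_k\rhd b(u_1,\dots,u_k)}\quad(u_j\in X)\\
\inferrule{\Phi,x:\alpha_1,\dots,x:\alpha_r\Vdash M:\gamma}{\Phi\Vdash\lambda^{(!)}x.M:(\alpha_1,\dots,\alpha_r)\rhd\gamma}\and
\inferrule{\Phi_0\Vdash M:(\alpha_1,\dots,\alpha_r)\rhd\gamma\\ \Phi_j\Vdash N:\alpha_j\quad(1\le j\le r)}{\Phi_0,\Phi_1,\dots,\Phi_r\Vdash M\,N:\gamma}\\
\inferrule{\Phi\Vdash M:\alpha\\ \Phi'\Vdash N:\gamma}{\Phi,\Phi'\Vdash M\otimes N:\alpha\otimes\gamma}\and
\inferrule{\Phi\Vdash M:\alpha\otimes\alpha'\\ \Phi',x:\alpha,y:\alpha'\Vdash N:\gamma}{\Phi,\Phi'\Vdash\tlet{x\otimes y}MN:\gamma}\\
\inferrule{\Phi\Vdash M:*\\ \Phi'\Vdash N:\gamma}{\Phi,\Phi'\Vdash\tlet{()}MN:\gamma}\and
\inferrule{\Phi\Vdash M_i:\alpha}{\Phi\Vdash\tuple{M_1,M_2}:i\cdot\alpha}\and
\inferrule{\Phi\Vdash M:i\cdot\alpha}{\Phi\Vdash\pi_iM:\alpha}\\
\inferrule{\Phi\Vdash M:\alpha}{\Phi\Vdash\inj_iM:i\cdot\alpha}\and
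\inferrule{\Phi\Vdash M:i\cdot\alpha\\ \Phi',x:\alpha\Vdash N_i:\gamma}{\Phi,\Phi'\Vdash\tcase(M,x.N_1,x.N_2):\gamma}
\end{mathpar}
\caption{The relational semantics.}\label{fig:rel}
\end{figure}

\begin{lem}\label{lem:inv}
If $M\to_\beta M'$, then $\Phi\Vdash M:\alpha$ if and only if $\Phi\Vdash M':\alpha$. In particular, if a closed term $M$ reduces to a tree $u$, then $\Vdash M:\alpha$ holds exactly for $\alpha=u$.
\end{lem}
\begin{proof}
First, in a derivable judgment, each variable of the linear context of the term occurs exactly once in $\Phi$. This follows by induction on the derivation. The additive rules follow a single branch, the argument of a non-linear application has no linear variables, and the two constructs that discard a context have no rule.

Second, $\Phi\Vdash M[N/x]:\gamma$ holds if and only if, for some $r$, we can write $\Phi=\Phi_0,\dots,\Phi_r$ with
\begin{equation}\label{eq:subst}
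\Phi_0,x:\alpha_1,\dots,x:\alpha_r\Vdash M:\gamma\qquad\text{and}\qquad\Phi_j\Vdash N:\alpha_j\quad(1\le j\le r).
\end{equation}
From right to left, replace the axioms for $x$ by the derivations for $N$. From left to right, replace the subderivations for the substituted copies of $N$ by axioms for $x$. When $x$ is linear, the first observation forces $r=1$.

Now consider the redexes. A derivation for $(\lambda^{(!)}x.M)\,N$ consists precisely of the data~\eqref{eq:subst}. So does one for $\tcase(\inj_iN,x.M_1,x.M_2)$, with $M=M_i$. For the tensor redex, apply the equivalence twice. A derivation for $\pi_i\tuple{M_1,M_2}$ or for $\tlet{()}{()}M$ amounts to one for $M_i$ or for $M$. The equivalence extends to reductions inside a term, since each rule refers only to judgments on the immediate subterms.

Finally, induction on a tree $u$ shows that $\Vdash u:\alpha$ if and only if $\alpha=u$.
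\end{proof}

\subsection{Nets}\label{sec:nets}

The positions of atoms in a point or judgment are its \emph{ports}. Erasing the atoms leaves its \emph{shape}. A port of a point is \emph{positive} if it lies in the left argument of an even number of symbols $\rhd$, and \emph{negative} otherwise. In a judgment, the polarities inside the assumptions are reversed.

\begin{defi}\label{def:net}
A \emph{net} for a term $M$ consists of a judgment on $M$ whose ports carry \emph{unknowns} instead of atoms, together with a finite set of equations between unknowns. Each equation is a \emph{wire} $z=z'$ or a \emph{gate} $z=b(z_1,\dots,z_k)$.

An occurrence of an unknown is a \emph{definition} if it is at a negative port or on the left of an equation. It is a \emph{use} if it is at a positive port or on the right of an equation. We require that
\begin{enumerate}
\item[(N1)] every unknown has exactly one definition and exactly one use;
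\item[(N2)] every solution of the equations in $X$ turns the judgment into a derivable one.
\end{enumerate}
The shape of a net is the shape of its judgment.
\end{defi}

Look at the rules of Figure~\ref{fig:rel} that have premises. Each point that they name, including those in the $\Phi$'s, is of one of two kinds.
\begin{itemize}
\item It is \emph{passed}: it occurs once among the premises and once in the conclusion, with the same polarity.
\item It is \emph{cut}: it occurs twice among the premises, with opposite polarities, and not in the conclusion.
\end{itemize}
The cut points are the $\alpha_j$ of an application, the $\alpha$ and $\alpha'$ of a tensor $\mathsf{let}$, and the $\alpha$ of a $\tcase$.

Suppose we have nets for the premises of a rule, with disjoint unknowns, whose shapes fit the rule. We \emph{glue} them as follows. Form the conclusion by copying the passed points, and keep all the equations. For each pair of corresponding ports in the two occurrences of a cut point, add the wire $z^-=z^+$, where $z^-$ is the unknown at the negative port and $z^+$ the one at the positive port.

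\begin{lem}\label{lem:nets}
Gluing nets gives a net. Every derivable judgment has a net of the same shape.
\end{lem}
\begin{proof}
Passed ports keep their polarity. Two cut ports held the definition of $z^-$ and the use of $z^+$, and the new wire takes over both roles. This proves (N1). A solution of the glued equations makes the premises derivable and makes the two occurrences of each cut point equal. The rule then applies, which proves (N2).

The second claim follows by induction once the axioms have nets. For $x:\alpha\Vdash x:\alpha$, put distinct unknowns at the ports of $\alpha$, the same ones on both sides, and take no equations. For $b$, take $\Vdash b:z_1\rhd\dots\rhd z_k\rhd z$ with the gate $z=b(z_1,\dots,z_k)$. The axiom for $()$ has no ports.
\end{proof}

The \emph{graph} of a net has the unknowns as vertices. It has an edge from the left side of each equation to each unknown on its right side. The edges leaving a gate are ordered as its arguments.

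\begin{lem}\label{lem:read}
Let $M$ be a closed term that reduces to a tree $u$, and take any net for $M$, with judgment $\Vdash M:z_0$. The part of its graph reachable from $z_0$ is a tree, and contracting the wires in that tree gives $u$.
\end{lem}
\begin{proof}
The only port is positive. By (N1), every unknown is therefore the left side of exactly one equation, $z_0$ has in-degree $0$, and all other unknowns have in-degree $1$. So the part reachable from $z_0$ is a finite tree. Contracting its wires gives some $u'\in\Tree(\Gamma)$.

The whole system has a solution. Give the value $\infty$ to each unknown from which a cycle is reachable, and evaluate the others by well-founded recursion. This solution sends $z_0$ to $u'$. Hence $\Vdash M:u'$ by (N2), and $u'=u$ by Lemma~\ref{lem:inv}.
\end{proof}

\subsection{The automaton of shapes}\label{sec:shapes}

Fix a fold $(\kappa,(d_a),e)$ computing $f$. We define a tree automaton $\mathcal A$.
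\begin{itemize}
\item Its states are the shapes of the points of $\kappa$. There are finitely many, since $\kappa$ is purely linear.
\item It has a transition $a(q_1,\dots,q_k)\to q$ when $\Vdash d_a:\alpha_1\rhd\dots\rhd\alpha_k\rhd\alpha$ for some points $\alpha_1,\dots,\alpha_k,\alpha$ of shapes $q_1,\dots,q_k,q$.
\item A state $q$ is final when $\Vdash e:\alpha\rhd u$ for some $\alpha$ of shape $q$ and some $u\in X$.
\end{itemize}
By Lemma~\ref{lem:nets}, we can choose one net for $d_a$ for each transition, and one net for $e$ for each final state, of the corresponding shapes.

\begin{exa}
The ``conditional swap'' of~\cite{AD,NNP} exchanges the two subtrees of each $a$-labeled node that has only $a$-labeled ancestors. With $a,b$ binary and $c$ nullary, it is computed by the fold $\kappa=o\with o$, $e=\lambda x.\pi_1x$, $d_c=\tuple{c,c}$ and
\[d_a=\lambda x.\lambda y.\tuple{a\,(\pi_1y)(\pi_1x),\ a\,(\pi_2x)(\pi_2y)},\qquad
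d_b=\lambda x.\lambda y.\tuple{b\,(\pi_2x)(\pi_2y),\ b\,(\pi_2x)(\pi_2y)}.\]
There are two shapes, $1$ and $2$, and only $1$ is final. The transitions are $a(i,i)\to i$, $b(2,2)\to i$ and $c\to i$, for $i=1,2$. For $a(1,1)\to1$ we may choose the net with point $(1\cdot z_1)\rhd(1\cdot z_2)\rhd(1\cdot z)$ and gate $z=a(z_2,z_1)$.
\end{exa}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
\emph{Every tree has an accepting run.} By Lemma~\ref{lem:inv}, $\Vdash e\,t[d]:f(t)$ is derivable. The applications that build $e\,t[d]$ from $e$ and the $d_a$ are linear. So the derivation assigns a point $\alpha_v$ of $\kappa$ to each node $v$ of $t$, such that
\[\Vdash d_a:\alpha_{v_1}\rhd\dots\rhd\alpha_{v_k}\rhd\alpha_v\qquad\text{and}\qquad\Vdash e:\alpha_{\mathrm{root}}\rhd f(t),\]
where $a$ is the label of $v$ and $v_1,\dots,v_k$ are its children. The shapes of these points give an accepting run.

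\emph{Every accepting run gives the output.} Let $\rho$ be an accepting run on $t$. At each node, place a copy of the net chosen for its transition. At the root, also place the net chosen for the final state. Since $\rho$ is a run, the shapes fit. Gluing by the application rule thus gives a net for $e\,t[d]$, with some unknown $z_0$ at its port. By Lemma~\ref{lem:read}, we can read $f(t)$ off this net:
\begin{itemize}
\item the nodes are the unknowns reachable from $z_0$ that are defined by a gate;
\item the label of a node is the letter of its gate;
\item its $i$-th child is the first such unknown met by following wires from the $i$-th argument of its gate.
\end{itemize}

\emph{This description is in MSO.} Let $C$ be the disjoint union of the sets of unknowns of the chosen nets. The unknowns of the glued net are pairs $(c,v)$ with $c\in C$. Each equation lies at one node, or is a wire between a node and its parent. The equations are determined by the transitions at these nodes, the child numbers, and which node is the root. So the gates, the wires and $z_0$ are first-order definable from $\rho$, which we code by one set variable per transition. As reachability is MSO-definable, the three items above are MSO-definable from $\rho$.

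It remains to fix $\rho$. Order the transitions arbitrarily and the nodes in preorder, and compare runs lexicographically. The property ``$\rho$ is the least accepting run'' is expressible in MSO, and exactly one $\rho$ satisfies it. Quantifying over this $\rho$ gives the formulas of Definition~\ref{def:regular}.
\end{proof}

\section{From regular functions to $\laml$-terms}\label{sec:complete}

We now turn to the other inclusion.

\begin{prop}\label{prop:complete}
Every regular function is computed by a fold.
\end{prop}

Fix a regular function $f$ and formulas as in Definition~\ref{def:regular}. Section~\ref{sec:pieces} assembles the output bottom-up from finitely many terms. Section~\ref{sec:subset} uses the additives to select the right term at each node.

\subsection{Cutting the output into pieces}\label{sec:pieces}

For a node $v$ of $t$, let $U_v$ be the set of nodes of $f(t)$ whose origin is in the subtree at $v$.

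\begin{lem}\label{lem:cross}
There is a constant $K$ such that, for all $t$ and $v$, at most $K$ edges of $f(t)$ have exactly one end in $U_v$.
\end{lem}
\begin{proof}
Fix $c,c',i$ and a deterministic automaton for $\mathrm{child}_{c,c',i}(x,y)$. This formula defines a partial injection, since an output node has at most one parent and at most one $i$-th child.

Let $(x,y)$ and $(x',y')$ satisfy the formula, with $x,x'$ in the subtree at $v$ and $y,y'$ outside it. If the two runs have the same state at $v$, then $(x',y)$ is also accepted. Hence $x=x'$, and then $y=y'$. The number of such pairs is therefore at most the number of states. The same argument applies with $y,y'$ inside and $x,x'$ outside. Sum these bounds over $c,c',i$.
\end{proof}

The \emph{pieces} of $v$ are the connected components of $U_v$ in $f(t)$. The top node of a piece is the root of $f(t)$ or the lower end of an edge entering $U_v$. So there are at most $K+1$ pieces. The same bound holds for the components of the complement of $U_v$.

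Suppose $h$ edges leave a piece downwards. Replace the subtrees below these edges by variables $x_1,\dots,x_h$, from left to right, and abstract over them. This represents the piece by a closed term of type $o^h\lin o$. Let $V_v$ be the tensor product of these terms, with the pieces listed in the preorder of their top nodes, and let $A_v$ be its type. The empty tensor product is $():\unit$. At the root, $V_v=f(t)$ and $A_v=o$.

\begin{lem}\label{lem:annot}
There are a finite ranked alphabet $\Theta$, an arity-preserving map $\Theta\to\Sigma$, and closed terms $(g_\theta)_{\theta\in\Theta}$ of purely linear types with the following property. Each $t\in\Tree(\Sigma)$ lifts to a tree $\hat t\in\Tree(\Theta)$ so that:
\begin{enumerate}
\item if $v$ has label $\theta$ in $\hat t$ and children $v_1,\dots,v_k$, then
\[g_\theta:A_{v_1}\lin\dots\lin A_{v_k}\lin A_v\qquad\text{and}\qquad g_\theta\,V_{v_1}\cdots V_{v_k}\reds V_v;\]
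\item the set $L=\{\hat t\mid t\in\Tree(\Sigma)\}$ is MSO-definable.
\end{enumerate}
\end{lem}
\begin{proof}
Given $v$, partition $f(t)$ into connected \emph{blocks}, with labels:
\begin{itemize}
\item each piece of $v_i$ is a block, labeled $i$;
\item each node with origin $v$ is a block by itself, labeled by its letter;
\item each component of the complement of $U_v$ is a block, labeled $\mathsf{out}$.
\end{itemize}
Contracting the blocks gives an ordered labeled tree $T_v$ with at most $(k+1)(K+1)+|C|$ nodes. In $\hat t$, label $v$ by $(a,T_v)$, where $a$ is its letter in $t$. Let $\Theta$ be the finite set of pairs that occur in this way.

(1) We define $g_\theta$ from $\theta=(a,T)$ alone. For each node $p$ of $T$ labeled by a number, take a variable $y_p:o^h\lin o$, where $h$ is the number of children of $p$. The term $g_\theta$ takes $\ar(a)$ arguments. It uses $\mathsf{let}$ to unpack its $i$-th argument into the variables $y_p$ of the nodes labeled $i$, in preorder. It then returns the tensor product, in preorder, of the components of $T$ that remain when the nodes labeled $\mathsf{out}$ are removed. Each component is represented by a term as the pieces were, with $y_p$ as the constructor at node $p$.

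Each $y_p$ occurs exactly once, so $g_\theta$ is well typed. When $T=T_v$, the components correspond to the pieces of $v$. Substituting the pieces of the $v_i$ for the $y_p$ and reducing undoes the contraction. This gives the stated type and reduction.

(2) Classify the output nodes according to whether they lie in $U_{v_1},\dots,U_{v_k}$, have origin $v$, or lie outside $U_v$. An output node is the top of a block exactly when it is the root, has origin $v$, or is in a different class from its parent. So the set of tops, with the labels of their blocks, is MSO-definable from $v$. The tree $T_v$ is this set with the ancestor order and preorder inherited from $f(t)$, which are MSO-definable too.

Thus ``$T_v=T$'' is expressible for each fixed $T$. The formula lists $|T|$ distinct tops, says that there are no others, and specifies their labels and the two orders. Finally, $L$ is defined by saying that every node $v$ with label $(a,T)$ satisfies $T_v=T$ in the underlying $\Sigma$-tree.
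\end{proof}

\subsection{A subset construction with the additives}\label{sec:subset}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
Take a deterministic automaton for $L$ whose state $q$ also remembers the last letter $\theta$ read. Put $g_q=g_\theta$, and let $A_q$ be its result type. Keep only the states and transitions that occur in accepting runs, and keep a state final only if some accepting run ends in it. Then project the letters to $\Sigma$.

This gives a nondeterministic automaton $\mathcal B$ over $\Sigma$. By Lemma~\ref{lem:annot}(1), each transition $a(q_1,\dots,q_k)\to q$ satisfies
\[g_q:A_{q_1}\lin\dots\lin A_{q_k}\lin A_q,\]
and each final state $q$ has $A_q=o$. Define the \emph{value} of a run ending in $q$ to be the term $g_q\,W_1\cdots W_k$ of type $A_q$, where the $W_i$ are the values of its immediate subruns. Each $t$ has exactly one accepting run, the one that spells out $\hat t$. By Lemma~\ref{lem:annot}(1) again, its value reduces to $f(t)$.

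Let $S(t)$ be the set of states in which a run on $t$ can end, and let $\mathcal S=\{S(t)\mid t\in\Tree(\Sigma)\}$. Every member of $\mathcal S$ contains a final state. We take
\[\kappa=\bigoplus_{S\in\mathcal S}\ \bigwith_{q\in S}A_q .\]
These are iterated binary connectives. An empty sum is $0$, and case analysis on it is $\abort$; this covers the case $\Tree(\Sigma)=\varnothing$.

Let $a$ have arity $k$, and let $S_1,\dots,S_k\in\mathcal S$. Let $S$ be the set of targets of the transitions $a(q_1,\dots,q_k)\to q$ with all $q_i\in S_i$. Then $S\in\mathcal S$. Choose one such transition for each $q\in S$. By nested case analysis, define $d_a$ to map
\[\inj_{S_1}y_1,\ \dots,\ \inj_{S_k}y_k\qquad\text{to}\qquad\inj_S\,\big\langle\,g_q\,(\pi_{q_1}y_1)\cdots(\pi_{q_k}y_k)\,\big\rangle_{q\in S},\]
where $q_1,\dots,q_k$ come from the transition chosen for $q$. Every component of the tuple uses each $y_i$ exactly once, so $d_a$ is well typed. Define $e$ to map $\inj_Sy$ to $\pi_qy$, for a chosen final state $q\in S$.

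By induction on $t$, the term $t[d]$ reduces to $\inj_{S(t)}\tuple{W_q}_{q\in S(t)}$, where each $W_q$ is the value of a run on $t$ ending in $q$. So $e\,t[d]$ reduces to the value of the accepting run, and hence to $f(t)$.
\end{proof}

\subsection{Proof of the main results}

By Proposition~\ref{prop:fold}, the $\laml$-definable functions are those computed by folds. By Propositions~\ref{prop:sound} and~\ref{prop:complete}, these are the regular functions. This proves Theorem~\ref{thm:tree}. For strings, both notions are by definition those for unary trees, so Theorem~\ref{thm:string} follows.\qed

\section{Conclusion \& further work}

The proof shows where each restriction in Definition~\ref{def:definable} matters. Linear use of the input gives the fold, through Lemma~\ref{lem:head}. Pure linearity of $\kappa$ makes the set of shapes finite. Linearity of the output constructors gives condition (N1), which rules out sharing in the output. The $\eta$-equations enter only through Lemma~\ref{lem:basic}. Both theorems therefore hold for any congruence between $\beta$-equality and equality in the set-theoretic model.

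The choice of nets can be made effective. Enumerate the derivations for the $d_a$ and $e$, adding the corresponding transitions, final states and nets, until the automaton accepts every tree. This condition is decidable and is eventually met. The rest of the proof of Proposition~\ref{prop:sound} then applies unchanged. We have not tried to bound the size of the resulting MSO transduction in terms of the program.

\end{document}
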